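\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\Haus}[1]{{\mathscr S}^{#1}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{Gaussian rotations and points of density $1/2$\\ in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ambrosio and Figalli that, for a
set $E$ of finite perimeter in a Wiener space, the Ornstein-Uhlenbeck
averages of $\chi_E$ converge to $1/2$ in $L^2$ of the surface measure.
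The proof uses one integration by parts and the Hermite expansion of
$\chi_E$. It needs no geometric measure theory, and it also gives the
convergence of the blow-ups of $E$ to halfspaces. We then derive the
Hausdorff representation of the surface measure by a covering argument.
\end{abstract}

\section{Introduction}

Sets of finite perimeter in a Banach space $X$ with a Gaussian measure
$\gamma$ were introduced by Fukushima and Hino \cite{fuk,fukhino}, and
their structure was studied further in \cite{hino,AMMP,AMP}. Such a set $E$
has a surface measure $|D_\gamma\chi_E|$ and a unit inner normal $\nu_E$,
with values in the Cameron-Martin space $H$. Both are defined through an
integration by parts formula, which does not say where the surface measure
lives or what $E$ looks like there.

In $\R^m$ these questions are answered by the theorems of De~Giorgi and
Federer, see \cite{afp,fed}. At almost every point for the surface measure
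the blow-ups of the set converge to a halfspace, and the surface measure is
the spherical Hausdorff measure $\Haus{m-1}$ restricted to the points of
Lebesgue density $1/2$. In infinite dimensions, averages on balls behave
badly \cite{Preiss}. Ambrosio and Figalli \cite{AF} replaced them with the
Ornstein-Uhlenbeck averages
$$
T_t\chi_E(x)=\gamma(E_{x,t}),\qquad
E_{x,t}:=\frac{E-e^{-t}x}{\sqrt{1-e^{-2t}}},
$$
which are defined at every $x\in X$. Their main result is \eqref{half}
below. The refinement \eqref{blowup} is due to Ambrosio, Figalli and Runa
\cite{AFR}.

\begin{theorem}\label{t1}
If $E\subset X$ is a Borel set of finite perimeter, then
\begin{equation}\label{half}
\lim_{t\downarrow0}\int_X\Bigl|T_t\chi_E-\frac12\Bigr|^2\,d|D_\gamma\chi_E|=0.
\end{equation}
More precisely, if $S_x$ is the halfspace through the origin with inner
normal $\nu_E(x)$, then
\begin{equation}\label{blowup}
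\lim_{t\downarrow0}\int_X\gamma(E_{x,t}\triangle S_x)^2\,d|D_\gamma\chi_E|(x)=0.
\end{equation}
\end{theorem}

The proofs in \cite{AF} and \cite{AFR}, the only ones we know of, apply
De~Giorgi's blow-up theorem to the finite-dimensional sections of $E$. They
then control the remaining directions by means of the rectifiability of the
boundaries of the sections and of estimates for the Mehler kernel on
Lipschitz graphs, collected in \cite[Lemma~3.4]{AF}.

Our proof uses neither sections nor any of these tools. Among all sets
$B\subset X$, the halfspace $S_x$ maximizes the first moment
$\int_B\widehat{\nu_E(x)}\,d\gamma$, and a set which nearly maximizes it is
close to $S_x$. Writing $e^{-t}=\cos\theta$, it is therefore enough to prove
that a single real function,
$$
I(\theta)=\int_X\int_{E_{x,t}}\widehat{\nu_E(x)}\,d\gamma\,d|D_\gamma\chi_E|(x),
$$
tends to its largest possible value $p=|D_\gamma\chi_E|(X)/\sqrt{2\pi}$.
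The key observation is that $I$ is \emph{exactly} the derivative of the heat
content $Q(\theta)=\int_{X\setminus E}T_t\chi_E\,d\gamma$. Duality gives
$Q(\theta)\sim p\theta$, and this relation can be differentiated because $Q$
is a concave function of $\cos\theta$.

The individual ingredients are classical. Differentiation along Gaussian
rotations is the method of Maurey and Pisier \cite{Pisier}. Ledoux
\cite{Ledoux} proved the bound $Q(\theta)\leq p\theta$, which is also used in
\cite{AF}. A characterization of $BV$ functions in Wiener spaces by
short-time asymptotics of this kind is given in \cite{AMP2}. The last step is
the monotone density argument of Tauberian theory \cite[Section~1.7]{BGT}.
We prove all that we need of these facts. Our contribution is to use the
identity $Q'=I$ to recover the blow-up of $E$ from its heat content.

The second result of \cite{AF} identifies the surface measure. It involves
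the codimension one measure $\Haus{\infty-1}$, a variant of the one of Feyel
and de La Pradelle \cite{FP} (see \eqref{haus}), and the following set.

\begin{definition}[Points of density $1/2$]\label{dhalf}
For a sequence $t_i\downarrow0$, put
$$
E^{1/2}:=\Bigl\{x\in X:\ \lim_{i\to\infty}T_{t_i}\chi_E(x)=\frac12\Bigr\}.
$$
We call $(t_i)$ admissible if $|D_\gamma\chi_E|(X\setminus E^{1/2})=0$.
\end{definition}

Every sequence with
$\sum_i\int_X|T_{t_i}\chi_E-\frac12|\,d|D_\gamma\chi_E|<\infty$ is
admissible, and such sequences exist by Theorem~\ref{t1}. In \cite{AF} this
summability is assumed together with $\sum_i\sqrt{t_i}<\infty$, so the next
statement contains the one given there.

\begin{theorem}\label{t2}
If $E$ is a Borel set of finite perimeter and $(t_i)$ is admissible, then
$$
|D_\gamma\chi_E|=\Haus{\infty-1}\res E^{1/2}.
$$
In particular, $\Haus{\infty-1}(E^{1/2})<\infty$.
\end{theorem}

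Since $\Haus{\infty-1}$ is defined through finite-dimensional sections, here
we follow \cite{hino,AF} in applying the De~Giorgi-Federer theorem to the
sections of $E$. What must be shown is that $E^{1/2}$ is not too large. In
\cite{AF} this takes strict convergence on almost every section, a
capacitary Poincar\'e inequality and a density theorem for capacity, and the
conclusion then rests on Hino's representation theorem \cite{hino}. We
replace these steps with one covering lemma, applied to
$T_t\chi_E(1-T_t\chi_E)$. The lemma is proved by the usual argument for
Gustin's boxing inequality \cite{Gustin}, which Lahti \cite{Lahti} has
applied to the closely related question of pointwise convergence of $BV$
functions.

Theorem~\ref{t1} is proved in Section~\ref{sconv}, which can be read directly
after Section~\ref{sOU}. Sections~\ref{shaus} and \ref{sfin} are needed only
for Theorem~\ref{t2}, which is proved in Section~\ref{srep}.

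\section{Notation and preliminary results}

Our reference for Gaussian measures is \cite{boga}. Throughout, $X$ is a
separable Banach space and $\gamma$ is a centered nondegenerate Gaussian
measure on it, with Cameron-Martin space $H$. We write $h\mapsto\hat h$ for
the canonical isometry of $H$ onto the closure of $X^*$ in $L^2(X,\gamma)$.
The variables $\hat h$ are jointly Gaussian and centered. The vectors $h$
with $\hat h\in X^*$ form a dense subspace $\tilde H$ of $H$, and we fix an
orthonormal basis $(e_k)$ of $H$ contained in $\tilde H$. The halfspace
through the origin with unit inner normal $h$ is $\{\hat h>0\}$; it has
measure $1/2$.

For a separable Banach space $Z$, let $C^1_b(Z)$ be the class of functions
$\varphi(z_1^*,\ldots,z_n^*)$, where $z_j^*\in Z^*$ and $\varphi\in C^1(\R^n)$
is bounded together with its gradient. As $Z^*$ generates the Borel
$\sigma$-algebra, this class is dense in $L^1$ of any finite Borel measure.
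Consequently, for every finite signed Borel measure $\sigma$ on $Z$,
\begin{equation}\label{dual}
|\sigma|(Z)=\sup\Bigl\{\int_Zg\,d\sigma:\ g\in C^1_b(Z),\ |g|\leq1\Bigr\}.
\end{equation}
In particular, two such measures which agree on $C^1_b(Z)$ are equal.

\subsection{Sets of finite perimeter}

Put $\partial_h^*\phi:=\hat h\phi-\partial_h\phi$. A Borel set $E$ has
\emph{finite perimeter} if there is an $H$-valued Borel measure
$D_\gamma\chi_E=\nu_E|D_\gamma\chi_E|$ of finite total variation, with
$|\nu_E|_H=1$, such that
\begin{equation}\label{byparts}
\int_E\partial_h^*\phi\,d\gamma=\int_X\phi\,\langle\nu_E,h\rangle_H\,d|D_\gamma\chi_E|
\qquad\forall\phi\in C^1_b(X),\ h\in H.
\end{equation}
From now on $E$ is a fixed set of this kind, and we abbreviate
$$
\mu:=|D_\gamma\chi_E|,\qquad\nu:=\nu_E.
$$

\subsection{Rotations and the OU semigroup}\label{sOU}

For $(x,w)\in X\times X$ and $\theta\in\R$, let
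$$
x_\theta:=x\cos\theta+w\sin\theta,\qquad
R_\theta(x,w):=(x_\theta,\,-x\sin\theta+w\cos\theta).
$$
The maps $R_\theta$ form a group and preserve $P:=\gamma\otimes\gamma$. The
parameters $t>0$ and $\theta\in(0,\pi/2)$ will always be related by
$e^{-t}=\cos\theta$. Mehler's formula, which we take as the definition of the
Ornstein-Uhlenbeck semigroup at every point, then reads
$$
T_tf(x)=\int_Xf(x_\theta)\,d\gamma(w).
$$
Every $f\in L^2(X,\gamma)$ has an orthogonal Hermite (or Wiener chaos)
expansion $f=\sum_{n\geq0}f_n$, and
\begin{equation}\label{chaos}
T_tf=\sum_{n\geq0}e^{-nt}f_n\qquad\text{in }L^2(X,\gamma),
\end{equation}
see \cite[Section~2.9]{boga}. In particular $T_t$ is symmetric, and
$T_tf\to f$ in $L^2(X,\gamma)$ as $t\downarrow0$.

\subsection{Sections and Hausdorff measures of codimension one}\label{shaus}

Let $F\subset\tilde H$ be a subspace with orthonormal basis $h_1,\ldots,h_m$,
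$m\geq1$, and let $Y:=\bigcap_j\ker\hat h_j$. Then $X=F\oplus Y$ and
$\gamma=\gamma_F\otimes\gamma_Y$, where $\gamma_F=G_m\Leb{m}$ is the standard
Gaussian measure of $F\simeq\R^m$. We write $x=(z,y)$ accordingly, and
$B_y:=\{z:\ (z,y)\in B\}$. As in \cite{AF}, for Borel sets $B\subset X$ we put
\begin{equation}\label{haus}
\Haus{\infty-1}_F(B):=\int_Y\int_{B_y}G_m\,d\Haus{m-1}\,d\gamma_Y(y),\qquad
\Haus{\infty-1}(B):=\sup_F\Haus{\infty-1}_F(B),
\end{equation}
the supremum being over all such $F$. The inner integral is
$\gamma_Y$-measurable by \cite{FP}, so $\Haus{\infty-1}_F$ is a well defined
Borel measure.

\section{Finite-dimensional facts}\label{sfin}

We use three textbook results in $\R^m$, for which see
\cite[Chapter~3]{afp}. Here $C_m$ denotes constants depending only on $m$.
\begin{itemize}
\item[(i)] \emph{Coarea formula.} If $A$ is open and $v\in C^1(A)$, then
$\int_A|\nabla v|\,dz=\int_\R|D\chi_{\{v>s\}}|(A)\,ds$.
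\item[(ii)] \emph{Relative isoperimetric inequality.} If $U$ fills exactly
half of the volume of an open ball $B_r(z)$, then
$r^{m-1}\leq C_m|D\chi_U|(B_r(z))$.
\item[(iii)] \emph{De~Giorgi-Federer theorem.} If $M$ has locally finite
perimeter, then $|D\chi_M|$ is the restriction of $\Haus{m-1}$ to the set of
points where $M$ has Lebesgue density $1/2$. (On this countably rectifiable
set the spherical and the usual Hausdorff measures agree, see
\cite[3.2.26]{fed}.)
\end{itemize}

\begin{lemma}\label{lbox}
Let $A\subset\R^m$ be open and let $v_i\in C^1(A)$ tend to $0$ in $L^1(A)$.
Then
$$
\Haus{m-1}\bigl(\{z\in A:\ \liminf_iv_i(z)>1\}\bigr)\leq
C_m\liminf_{i\to\infty}\int_A|\nabla v_i|\,dz.
$$
\end{lemma}

\begin{proof}
The set on the left is contained in the increasing union of the Borel sets
$$
L_k:=\{z:\ B_{1/k}(z)\subset A\ \text{and}\ v_i(z)>1\ \text{for all }i\geq k\},
$$
so it is enough to bound $\Haus{m-1}(L_k)$. Fix $0<\delta<1/k$, and take any
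$i\geq k$ so large that $\Leb{m}(\{v_i>1/2\})<\Leb{m}(B_\delta)/2$. By (i)
there is $s\in(1/2,1)$ such that the open set $U:=\{v_i>s\}\supset L_k$
satisfies $|D\chi_U|(A)\leq2\int_A|\nabla v_i|\,dz$.

For $z\in L_k$, the fraction of $B_r(z)$ filled by $U$ is continuous in $r$,
equal to $1$ for small $r$, and less than $1/2$ for $r=\delta$. Hence it
equals $1/2$ for some $r(z)<\delta$. By the $5r$-covering lemma, among the
balls $B_{r(z)}(z)\subset A$ there are countably many disjoint ones, of radii
$r_j$, whose fivefold enlargements cover $L_k$. By (ii),
$$
\Haus{m-1}_{10\delta}(L_k)\leq C_m\sum_jr_j^{m-1}\leq C_m|D\chi_U|(A)
\leq C_m\int_A|\nabla v_i|\,dz.
$$
Take the lower limit as $i\to\infty$ and then let $\delta\downarrow0$.
\end{proof}

\section{Convergence of $T_t\chi_E$ to $1/2$}\label{sconv}

Let $\ell$ be a Borel version of the sum
$$
\ell(x,w):=\sum_k\langle\nu(x),e_k\rangle_H\,\hat e_k(w),
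$$
which converges in $L^2(\mu\otimes\gamma)$. For $\mu$-a.e.\ $x$, the function
$\ell(x,\cdot)$ is a version of the standard Gaussian variable
$\widehat{\nu(x)}$, so we may take $S_x=\{\ell(x,\cdot)>0\}$. Define
$\sigma:=\ell\,(\mu\otimes\gamma)$, a signed measure on $X\times X$, and
$p:=\mu(X)/\sqrt{2\pi}$. Then
\begin{equation}\label{mass}
\sigma(\{\ell>0\})=p,\qquad|\sigma|(X\times X)=2p.
\end{equation}
The two functions described in the introduction are
$$
I(\theta):=\int\chi_E(x_\theta)\,d\sigma,\qquad
Q(\theta):=\frac12\int|\chi_E(x_\theta)-\chi_E(x)|\,dP,
$$
where integrals without a domain are over $X\times X$. By \eqref{mass} we
have $I\leq p$.

The first lemma says that $\sigma$ is the derivative of $\chi_E(x)$ along the
rotations.

\begin{lemma}\label{lrot}
For all $g\in C^1_b(X\times X)$ and $\theta\in\R$,
$$
\frac{d}{d\theta}\int\chi_E(x)\,g\circ R_\theta\,dP=-\int g\circ R_\theta\,d\sigma.
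$$
\end{lemma}

\begin{proof}
Choose orthonormal $h_1,\ldots,h_n\in\tilde H$ such that $g$ is a function of
the variables $a_j=\hat h_j(x)$ and $b_j=\hat h_j(w)$. The same is then true
of $\psi:=g\circ R_\theta$, and the group property gives
$$
\frac{d}{d\theta}\,g\circ R_\theta=\sum_j\bigl(b_j\partial_{a_j}\psi-a_j\partial_{b_j}\psi\bigr).
$$
This is bounded by a constant times $\sum_j(|a_j|+|b_j|)$, so we may
differentiate under the integral. Gaussian integration by parts in $w$
replaces $a_j\partial_{b_j}\psi$ with $a_jb_j\psi$. Applying \eqref{byparts}
for fixed $w$, we find that the derivative equals
$$
\sum_j\int_Xb_j\int_E(\partial_{a_j}\psi-a_j\psi)\,d\gamma(x)\,d\gamma(w)
=-\int\psi\sum_j\langle\nu(x),h_j\rangle_H\,b_j\,d(\mu\otimes\gamma).
$$
For $\mu$-a.e.\ $x$, the last sum differs from $\ell(x,\cdot)$ by a centered
Gaussian variable independent of $b_1,\ldots,b_n$. It can therefore be
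replaced with $\ell$.
\end{proof}

\begin{proposition}\label{pheat}
The functions $I$ and $Q$ have the following properties.
\begin{itemize}
\item[(a)] On $(0,\pi/2)$ we have $Q'=I$, and $I(\theta)/\sin\theta$ is
nonnegative and nonincreasing.
\item[(b)] $Q(\theta)/\theta\to p$ as $\theta\downarrow0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\chi_E=\sum_nf_n$ be the Hermite expansion. By \eqref{chaos}, for
bounded Borel $\phi$,
\begin{equation}\label{corr}
\int\chi_E(x)\phi(x_\theta)\,dP=\sum_{n\geq0}\cos^n\theta\int_X\phi f_n\,d\gamma.
\end{equation}
The right hand side is a power series in $\cos\theta\in(0,1)$ with bounded
coefficients. For $\phi\in C^1_b(X)$ we differentiate, using
Lemma~\ref{lrot} with $g(x,w)=\phi(x)$, and get
\begin{equation}\label{push}
\int\phi(x_\theta)\,d\sigma=\int_X\phi\,k_\theta\,d\gamma,\qquad
k_\theta:=\sin\theta\sum_{n\geq1}n\cos^{n-1}\theta\,f_n\in L^2(X,\gamma).
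\end{equation}
For fixed $\theta$, each side is the integral of $\phi$ against a finite
signed Borel measure on $X$. By \eqref{dual} the two measures coincide, so
\eqref{push} holds for every bounded Borel $\phi$. Taking $\phi=\chi_E$ in
\eqref{corr} and \eqref{push}, and noting that
$Q(\theta)=\gamma(E)-\int\chi_E(x)\chi_E(x_\theta)\,dP$, we obtain
\begin{equation}\label{series}
Q(\theta)=\sum_{n\geq1}(1-\cos^n\theta)\|f_n\|_2^2,\qquad
I(\theta)=\sin\theta\sum_{n\geq1}n\cos^{n-1}\theta\,\|f_n\|_2^2.
\end{equation}
Both assertions follow.

(b) By \eqref{series}, $Q(0+)=0$. Since $Q'=I\leq p$, we get
$Q(\theta)\leq p\theta$. Conversely, if $g\in C^1_b(X\times X)$ and
$|g|\leq1$, the invariance of $P$ gives
$$
\int\chi_E(x)\,(g-g\circ R_\theta)\,dP
=\int\bigl(\chi_E(x_\theta)-\chi_E(x)\bigr)\,g\circ R_\theta\,dP\leq2Q(\theta).
$$
Dividing by $\theta$ and using Lemma~\ref{lrot} at $\theta=0$, we get
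$\int g\,d\sigma\leq2\liminf_{\theta\downarrow0}Q(\theta)/\theta$. By
\eqref{dual} and \eqref{mass}, the supremum of the left hand side over $g$
is $2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $\lambda>1$. For $\theta\leq s\leq\lambda\theta<\pi/2$,
Proposition~\ref{pheat}(a) gives
$I(s)\leq I(\theta)\sin s/\sin\theta\leq\lambda I(\theta)$. Averaging in $s$,
$$
\lambda I(\theta)\geq\frac{Q(\lambda\theta)-Q(\theta)}{(\lambda-1)\theta}.
$$
By Proposition~\ref{pheat}(b), the right hand side tends to $p$ as
$\theta\downarrow0$. Since $\lambda>1$ is arbitrary and $I\leq p$, we conclude
that $I(\theta)\to p$.

Now let $\Delta_x:=E_{x,t}\triangle S_x$. Since $x_\theta\in E$ exactly when
$w\in E_{x,t}$,
$$
p-I(\theta)=\int\bigl(\chi_{\{\ell>0\}}-\chi_E(x_\theta)\bigr)\,\ell\,d(\mu\otimes\gamma)
=\int_X\int_{\Delta_x}|\ell(x,w)|\,d\gamma(w)\,d\mu(x).
$$
As $\ell(x,\cdot)$ is standard Gaussian, $\gamma(\{|\ell(x,\cdot)|\leq r\})\leq r$
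for $r>0$. Hence the inner integral is at least
$\int_0^\infty(\gamma(\Delta_x)-r)^+\,dr=\gamma(\Delta_x)^2/2$. Finally,
$|T_t\chi_E(x)-\frac12|=|\gamma(E_{x,t})-\gamma(S_x)|\leq\gamma(\Delta_x)$.
Therefore
$$
\int_X\Bigl|T_t\chi_E-\frac12\Bigr|^2\,d\mu\leq\int_X\gamma(\Delta_x)^2\,d\mu(x)
\leq2\bigl(p-I(\theta)\bigr)\longrightarrow0,
$$
which proves \eqref{half} and \eqref{blowup}.
\end{proof}

\begin{remark}{\rm
The measure $\mu$ is singular with respect to $\gamma$, so one may ask why an
expansion in $L^2(X,\gamma)$ can control $T_t\chi_E$ at $\mu$-almost every
point. The reason is \eqref{push}: for each $\theta\in(0,\pi/2)$, the image of
$\sigma$ under $(x,w)\mapsto x_\theta$ is absolutely continuous with respect
to $\gamma$. This is also why the proof applies to any Borel representative
of $E$.}
\end{remark}

\section{Representation of the perimeter measure}\label{srep}

Fix $F$ and $X=F\oplus Y$ as in Section~\ref{shaus}. Let $\pi_F:H\to F$ be the
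orthogonal projection, and put
$$
\mu_F:=|\pi_F\nu|_H\,\mu,\qquad
\Gamma_F:=\{(z,y):\ E_y\text{ has Lebesgue density $1/2$ at }z\}.
$$
The set $\Gamma_F$ is Borel, since $\Leb{m}(E_y\cap B_r(z))$ is Borel in
$(z,y)$ and continuous in $r$. The next two lemmas are known consequences of
\eqref{byparts}, see \cite{AMP,hino}; we include their proofs for
completeness.

\begin{lemma}\label{lslice}
$\mu_F=\Haus{\infty-1}_F\res\Gamma_F$.
\end{lemma}

\begin{proof}
Write $\pi_F\nu=|\pi_F\nu|_H\,n$, with $n:X\to F$ Borel and $|n|=1$. For
$\xi\in C^1_c(F;F)$ and $\psi\in C^1_b(Y)$, formula \eqref{byparts} applied to
the components of $\psi(y)\xi(z)$ gives
\begin{equation}\label{slice}
-\int_Y\psi(y)\int_{E_y}{\rm div}(G_m\xi)\,dz\,d\gamma_Y(y)
=\int_X\psi(y)\langle\xi(z),n\rangle\,d\mu_F.
\end{equation}
By \eqref{dual}, this extends to bounded Borel $\psi$. If $N\subset Y$ is a
$\gamma_Y$-negligible Borel set, \eqref{slice} shows that $n\mu_F$ vanishes on
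all Borel rectangles in $F\times N$, whence $\mu_F(F\times N)=0$. We can thus
disintegrate $\mu_F(B)=\int_Y\lambda_y(B_y)\,d\gamma_Y(y)$, with $\lambda_y$
finite measures on $F$.

Letting $\xi$ vary in a countable set dense for the $C^1$ norm, we deduce from
\eqref{slice} that, for $\gamma_Y$-a.e.\ $y$,
$$
-\int_{E_y}{\rm div}(G_m\xi)\,dz=\int_F\langle\xi,n(\cdot,y)\rangle\,d\lambda_y
\qquad\forall\xi\in C^1_c(F;F).
$$
For these $y$ the set $E_y$ has locally finite perimeter and
$\lambda_y=G_m|D\chi_{E_y}|$. The claim follows from (iii) of
Section~\ref{sfin}.
\end{proof}

\begin{lemma}\label{lgrad}
Let $t>0$ and $u:=T_t\chi_E$. Then $u(\cdot,y)$ is smooth for every $y\in Y$,
and its gradient $\nabla_Fu$ satisfies
$$
\int_B|\nabla_Fu|\,d\gamma\leq\int_XT_t\chi_B\,d\mu_F\qquad\text{for all Borel }B\subset X.
$$
\end{lemma}

\begin{proof}
Integrating first over $Y$ in Mehler's formula, we see that $u(z,y)$ is the
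value at $e^{-t}z$ of a Gaussian convolution of a Borel function $F\to[0,1]$.
So it is smooth in $z$, and $\nabla_Fu$ is bounded.

Let $h\in F$ and $\phi\in C^1_b(X)$. Mehler's formula gives
$\partial_hT_t\phi=e^{-t}T_t\partial_h\phi$ and, after an integration by
parts, $T_t(\hat h\phi)=e^{-t}\hat hT_t\phi+(1-e^{-2t})T_t\partial_h\phi$.
Thus $T_t\partial_h^*\phi=e^{-t}\partial_h^*T_t\phi$. By the symmetry of $T_t$
and \eqref{byparts},
$$
\int_X\phi\,\partial_hu\,d\gamma=\int_Xu\,\partial_h^*\phi\,d\gamma
=\int_ET_t\partial_h^*\phi\,d\gamma
=e^{-t}\int_XT_t\phi\,\langle\nu,h\rangle_H\,d\mu.
$$
By \eqref{dual}, the first and last terms agree for all bounded Borel $\phi$.
Apply this to the components of $\xi:=\chi_B\nabla_Fu/|\nabla_Fu|$, with
$\xi:=0$ where $\nabla_Fu=0$. Summing, and using $|T_t\xi|\leq T_t\chi_B$, we
obtain the estimate.
\end{proof}

We can now bound the size of $E^{1/2}$.

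\begin{proposition}\label{pac}
For any sequence $t_i\downarrow0$, the measure
$\Haus{\infty-1}_F\res E^{1/2}$ is absolutely continuous with respect to
$\mu_F$.
\end{proposition}

\begin{proof}
Put $u_i:=T_{t_i}\chi_E$ and $v_i:=8u_i(1-u_i)$. Then
$$
v_i\to2\ \text{ on }E^{1/2},\qquad|\nabla_Fv_i|\leq8|\nabla_Fu_i|,\qquad
0\leq v_i\leq8|u_i-\chi_E|.
$$
In particular $v_i\to0$ in $L^1(X,\gamma)$. Keeping the set $E^{1/2}$ fixed,
we pass to a subsequence with $\sum_i\int_Xv_i\,d\gamma<\infty$, so that
$v_i(\cdot,y)\to0$ in $L^1(F,\gamma_F)$ for $\gamma_Y$-a.e.\ $y$.

Let $A$ be an open subset of the cylinder $\{(z,y):\ |z|<R\}$, on which $G_m$
lies between two positive constants. We apply Lemma~\ref{lbox} in each $A_y$
and integrate in $y$. By Fatou's lemma and Lemma~\ref{lgrad}, with
$C=C(m,R)$,
$$
\Haus{\infty-1}_F(A\cap E^{1/2})\leq C\liminf_{i\to\infty}\int_A|\nabla_Fu_i|\,d\gamma
\leq C\liminf_{i\to\infty}\int_XT_{t_i}\chi_A\,d\mu_F\leq C\mu_F(\overline A).
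$$
The last inequality holds because $T_t\chi_A\leq1$ and $T_t\chi_A\to0$ at
every point outside $\overline A$. Using this bound for the open sets
$\{x:\ {\rm dist}(x,X\setminus A)>1/k\}$, which increase to $A$ and have
closures in $A$, we get
$$
\Haus{\infty-1}_F(A\cap E^{1/2})\leq C\mu_F(A).
$$
By the outer regularity of $\mu_F$, the same inequality holds for all Borel
subsets of the cylinder. Since $R$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Lemma~\ref{lslice} gives $\mu_F(X\setminus\Gamma_F)=0$, so
$\Haus{\infty-1}_F(E^{1/2}\setminus\Gamma_F)=0$ by Proposition~\ref{pac}.
Hence, for every Borel set $B$,
$$
\Haus{\infty-1}_F(B\cap E^{1/2})=\Haus{\infty-1}_F(B\cap E^{1/2}\cap\Gamma_F)
=\mu_F(B\cap E^{1/2})=\int_B|\pi_F\nu|_H\,d\mu,
$$
where the last equality uses the admissibility of $(t_i)$. The right hand
side is at most $\mu(B)$, and it increases to $\mu(B)$ along
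$F={\rm span}(e_1,\ldots,e_m)$. Taking the supremum over $F$ yields
$\Haus{\infty-1}(B\cap E^{1/2})=\mu(B)$.
\end{proof}

\end{document}
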